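\documentclass[3p]{elsarticle}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\dto{\dashrightarrow}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\GG{\mathcal{G}}
\newcommand\LL{\mathcal{L}}
\newcommand\KK{\mathcal{K}}
\newcommand\II{\mathcal{I}}
\newcommand\Xc{\mathscr{X}}
\newcommand\Yc{\mathscr{Y}}
\newcommand\mm{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}
\newcommand\Mat{\mathbf{M}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{frontmatter}

\title{Moving planes and moving quadrics in the presence of base points}
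\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we study the question, which goes back to Sederberg and Chen, of whether the implicit equation of a rational surface in $\PP^3$ is the determinant of one square matrix of moving planes and moving quadrics. We prove that it is, with no extraneous factor, for every parametrization by a toric surface whose base points are simple, whatever their number and position. The same holds for ordinary double base points, for ordinary complete intersection base points, and for fat base points of any multiplicity. For simple base points we obtain a square determinant in every dimension. We also prove that the general question has a negative answer. For each $d\geq 4$ there is a surface of degree $d$, parametrized with a single curvilinear base point, for which every square matrix of moving planes and moving quadrics has an extraneous factor of degree at least $d-3$.
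\end{abstract}

\end{frontmatter}

\section{Introduction}

The equation of a rational plane curve is the determinant of a matrix of linear forms, which can be read off the syzygies of a parametrization. This fact is essentially due to B\'ezout. It is the model for much of the work on implicitization in geometric modeling, where a small matrix is far more useful than an expanded polynomial. For surfaces, Dixon \cite{Dix} obtained similar determinants from resultants. They vanish identically as soon as the parametrization has a base point.

Let $f_0,\dots,f_3$ be forms of the same degree in parameters $s,t,u$, and let $H(T_0,\dots,T_3)$ be the equation of the surface that they parametrize. Given forms $g_1,\dots,g_N$ in the parameters, called blending functions, a \emph{moving plane} or \emph{moving quadric} is an expression
\[
 g_1(s,t,u)\,h_1(T)+\cdots+g_N(s,t,u)\,h_N(T),
\]
with the $h_i$ linear or quadratic, which vanishes under the substitution $T_i=f_i$. The coefficients $h_i$ of $N$ such expressions form a square matrix, and $H$ divides its determinant. Sederberg and Chen \cite{SC} discovered that suitable choices give $H$ exactly. They observed in experiments that base points tend to simplify the matrix, and they left the validity of the method open. The problem is thus to decide whether such a matrix always exists (see \cite{Cox03} and \cite[Sec.~5]{BCD}).

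Without base points, the method was validated under a condition on the syzygies by Cox, Goldman and Zhang \cite{CGZ} and by D'Andrea \cite{DA}. This case was pursued in \cite{LCS}, and for toric surfaces by Khetan and D'Andrea \cite{KD}. Bus\'e, Cox and D'Andrea \cite{BCD} treated triangular surfaces with local complete intersection base points, assuming that these impose independent conditions in low degree, together with further conditions on the syzygies. Tensor product surfaces with local complete intersection base points were studied in \cite{AHW,LC,BC}. To our knowledge the problem has remained open even for triangular surfaces with simple base points in special position, and no general result covers base points that are not complete intersections.

A second line of work gives up square matrices. Approximation complexes \cite{BJ,BCJ} express the implicit equation as the determinant of a complex, that is, as an alternating product of minors. Botbol \cite{Bot} carried this out over the Cox ring of a toric variety $\Xc$, for a map $\phi:\Xc\dto\PP^{n+1}$ with finitely many almost complete intersection base points. The resulting determinant is $H^{\deg(\phi)}\cdot G$, where the extraneous factor $G$ comes from the base points that are not complete intersections.

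In this article we keep the toric setting of \cite{Bot} and return to a single square matrix. Call a base point \emph{ordinary} if one blow-up resolves it. Our main result, Theorem \ref{thmMain}, asserts that for a toric surface $\Xc$ there is a square matrix $\Mat$ of moving planes and moving quadrics with
\[
 \det(\Mat)=H^{\deg(\phi)},
\]
provided that the base points are ordinary and each is of one of the two types in Definition \ref{defTypes}. This covers:
\begin{itemize}
 \item all simple base points and all ordinary double base points;
 \item all ordinary base points that are complete intersections;
 \item four general forms through any scheme of fat points whose ideal sheaf is generated by the forms of the given degree.
\end{itemize}
The points can be in any position. In the last case their multiplicities are arbitrary, and the base ideal need not be an almost complete intersection. We allow blending functions of two degrees. Corollary \ref{corExplicit} describes them for simple and fat points, and says when one degree suffices. For simple base points, Theorem \ref{thmAnyDim} gives a square determinant for hypersurfaces of any dimension $n$, with entries of degree at most $n$.

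Some hypothesis on the base points is necessary. We prove in Theorem \ref{thmCounter} that the equation of the surface
\[
 (s,t)\mapsto (s,\ t,\ t^d-s^{d-1}),\qquad d\geq 4,
\]
is not the determinant of any matrix of moving planes and moving quadrics, for any proper parametrization and any blending functions. Moving surfaces of degree $d-1$ are needed. So the general problem has a negative answer, already for one curvilinear base point. We do not characterize all the parametrizations for which the method works. In particular, ordinary points of multiplicity at least $3$ that are of neither type are left open.

The proofs use the classical correspondence between determinantal equations and Cohen--Macaulay modules (see \cite{Bea,ESW}, and \cite{BCS} for its role in implicitization). At a base point of multiplicity $m$, we ask the blending functions to vanish to order either $m-1$ or $m$. Each choice threatens one of two cohomology groups. The new ingredient, Proposition \ref{propExchange}, is that a B\'ezoutian on the exceptional curve prevents both choices from failing. For simple points this is a form of Cayley--Bacharach duality \cite{DGO}, and it is related to Kim's construction of Ulrich bundles on one-point blow-ups \cite{Kim}. The use of a chain of edges of the Newton polygon comes from \cite{KD}.

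\section{Moving hypersurfaces and Cohen--Macaulay modules}\label{secSetting}

Throughout, $k$ is an algebraically closed field of characteristic zero and $\Xc$ is a smooth projective toric variety of dimension $n\geq 2$. Its Cox ring $R$ is graded by $\Cl(\Xc)$, with $R_\mu=H^0(\Xc,\OO(\mu))$ (cf.\ \cite{CLS}). We fix $f_0,\dots,f_{n+1}\in R_\gamma$ with span $V$, and assume that they define a generically finite map $\phi:\Xc\dto\PP^{n+1}$ with finite base scheme $Z$. Write $S=k[T_0,\dots,T_{n+1}]$, let $H\in S$ be the irreducible equation of the image, and set
\[
 \delta:=\deg(\phi)\deg(H).
\]
Letting $T_i$ act as multiplication by $f_i$ makes $R^{(\mu)}:=\bigoplus_j R_{\mu+j\gamma}$ a graded $S$-module, killed by $H$. Equalities between determinants are understood up to a nonzero scalar.

\begin{defn}
A \emph{graded square matrix} is a map $\Mat:\bigoplus_{j=1}^N S(-\beta_j)\to\bigoplus_{i=1}^N S(-\alpha_i)$ of degree zero. Its \emph{width} is $\max_j\beta_j-\min_i\alpha_i$. It \emph{follows} $\phi$ if there are $\mu$ and nonzero forms $g_i\in R_{\mu+\alpha_i\gamma}$, the \emph{blending functions}, such that
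\[
 \sum_i g_i\,\Mat_{ij}(f_0,\dots,f_{n+1})=0\quad\text{for every }j.
\]
A \emph{matrix of moving planes and moving quadrics} is a graded square matrix of width at most $2$ that follows $\phi$.
\end{defn}

The entries of a graded matrix have degree at most its width. When all the $\alpha_i$ are equal, we recover the matrices described in the introduction. If they take two consecutive values, set $T_0=1$ and multiply the blending functions of lower degree by $f_0$. The columns then become moving planes and moving quadrics in affine coordinates, which is how they are written in \cite{SC}.

\begin{lem}\label{lemCM}
Let $M\subset R^{(\mu)}$ be a graded submodule and let $\ell=(\ell_0,\dots,\ell_n)$ be linear forms in $S$. Assume that the Koszul complex of $\ell$ on $M$ has no higher homology, and that $M/(\ell)M$ has dimension $\delta$ over $k$ and lives in degrees $1,\dots,w$. Then the minimal presentation matrix $\Mat$ of $M$ is square, of size at most $\delta$ and width at most $w$. It follows $\phi$, and $\det(\Mat)=H^{\deg(\phi)}$.
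\end{lem}

\begin{proof}
The module $M$ is bounded below, so by Nakayama's lemma it has at most $\delta$ generators, all of degree at least $1$. It is Cohen--Macaulay of dimension $n+1$, multiplicity $\delta$ and regularity at most $w$. Hence it has projective dimension one, and its relations have degree at most $w+1$. As $M$ is a torsion module, $\Mat$ is square. The generators of $M$ serve as blending functions. Finally, $\det(\Mat)$ has degree $\delta$ and vanishes exactly on the support of $M$, which is $V(H)$.
\end{proof}

\section{Cohomology of modifications along rational curves}\label{secExchange}

We start with a fact about binary forms. Let $t\geq1$. Two coprime forms $f,g$ of degree $t$ give an exact sequence on $\PP^1$,
\begin{equation}\label{eqKoszulP1}
 0\to\OO(-t-1)\xrightarrow{\ x\mapsto(fx,gx)\ }\OO(-1)^2\xrightarrow{\ (y,z)\mapsto gy-fz\ }\OO(t-1)\to0 .
\end{equation}
Its connecting map $\partial_{f,g}:H^0(\OO(t-1))\to H^1(\OO(-t-1))$ is an isomorphism, because $\OO(-1)$ has no cohomology. The inverse is the B\'ezoutian of $f$ and $g$.

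\begin{lem}\label{lemBez}
Let $0\neq\omega\in H^1(\OO(-t-1))$. As $(f,g)$ runs over any dense open set of coprime pairs, the forms $\partial_{f,g}^{-1}(\omega)$ span $H^0(\OO(t-1))$.
\end{lem}

\begin{proof}
Let $\lambda$ be a nonzero linear form on $H^0(\OO(t-1))$. The function $(f,g)\mapsto\lambda(\partial_{f,g}^{-1}\omega)$ is regular on the irreducible variety of coprime pairs. It suffices to find one pair where it does not vanish.

By Serre duality, $\omega$ is also a linear form on $H^0(\OO(t-1))$. The evaluations $\varepsilon_1,\dots,\varepsilon_t$ at distinct points $x_1,\dots,x_t$ of the affine line are a basis of these linear forms. Write $\lambda=\sum\lambda_i\varepsilon_i$ and $\omega=\sum\omega_i\varepsilon_i$. The coefficient $\lambda_i$ is a nonzero multiple of $\lambda\big(\prod_{j\neq i}(x-x_j)\big)$, and likewise for $\omega_i$. So we may choose the points such that all the $\lambda_i$ and $\omega_i$ are nonzero.

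Take $f$ vanishing at $x_1,\dots,x_t$. Projection onto the first factor of $\OO(-1)^2$ maps \eqref{eqKoszulP1} to the sequence
\[
 0\to\OO(-t-1)\xrightarrow{\ f\ }\OO(-1)\to\OO(-1)|_{f=0}\to0 ,
\]
and it sends $h\in H^0(\OO(t-1))$ to the restriction of $h/g$. The connecting map of this last sequence takes a generator at $x_i$ to a nonzero multiple of $\varepsilon_i$. Hence
\[
 \partial_{f,g}(h)=\sum_i c_i\,\frac{h(x_i)}{g(x_i)}\,\varepsilon_i ,
\]
with nonzero constants $c_i$ that do not depend on $g$ or $h$. It follows that $\lambda(\partial_{f,g}^{-1}\omega)=\sum_i\lambda_i\omega_i\,g(x_i)/c_i$. The values $g(x_i)$ can be any nonzero scalars, so this sum is nonzero for a suitable $g$.
\end{proof}

For the rest of this section, $P$ is a projective scheme and $\LL$ is a globally generated line bundle on it. Sheaves are coherent, and we write $\GG(j):=\GG\otimes\LL^{j}$. A smooth rational curve $C\subset P$ will be called \emph{linearly normal} if $\deg(\LL|_C)\geq1$ and $H^0(P,\LL)\to H^0(C,\LL|_C)$ is onto. We denote by $\Theta_C$ the line bundle of degree $-1$ on $C$. It has no cohomology.

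\begin{lem}\label{lemMassey}
Let $C\subset P$ be a linearly normal rational curve and $\GG\to\Theta_C$ a surjection, with $H^1(\GG)=0$. If $H^1(\GG(-1))\to H^1(\Theta_C(-1))$ is nonzero, then $H^0(\GG(1))\to H^0(\Theta_C(1))$ is onto.
\end{lem}

\begin{proof}
Choose $\omega\in H^1(\GG(-1))$ with nonzero image $\bar\omega$. Let $f,g\in H^0(P,\LL)$ be general. Then $f$ does not vanish at any associated point of $\GG$, so there is an exact sequence
\[
 0\to\GG(-1)\xrightarrow{\ x\mapsto(fx,gx)\ }\GG^2\to\mathcal C\to0 .
\]
The map $(y,z)\mapsto gy-fz$ induces $\mathcal C\to\GG(1)$. The surjection $\GG\to\Theta_C$ maps this sequence to the sequence \eqref{eqKoszulP1} for $f|_C$ and $g|_C$. On the right-hand terms the map is the composite $\mathcal C\to\GG(1)\to\Theta_C(1)$.

Since $H^1(\GG)=0$, the class $\omega$ comes from a section of $\mathcal C$. This gives a section of $\GG(1)$ whose image in $H^0(\Theta_C(1))$ is $\partial_{f,g}^{-1}(\bar\omega)$. As $C$ is linearly normal, the pairs $(f|_C,g|_C)$ contain a dense open set of pairs of binary forms. Lemma \ref{lemBez} concludes the proof.
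\end{proof}

\begin{defn}
A pair of sheaves $\GG^-\subset\GG^+$ on $P$ is \emph{admissible} if
\[
 H^i(\GG^-)=H^i(\GG^+)=0\ \text{ for all }i,\qquad H^1(\GG^-(-1))=0,\qquad H^1(\GG^+(1))=0 .
\]
\end{defn}

We are looking for an admissible pair with $\GG^-=\GG^+$. The next result closes the gap between the two sheaves, one curve at a time.

\begin{prop}\label{propExchange}
Let $\GG^-\subset\GG^+$ be admissible, with $\GG^+/\GG^-=\Theta_C\oplus\mathcal T$ for a linearly normal rational curve $C$. Let $\GG_1$ and $\GG_2$ be the preimages in $\GG^+$ of $\Theta_C$ and of $\mathcal T$.
\begin{enumerate}
 \item If $H^1(\GG_1(-1))=0$, then $\GG_1\subset\GG^+$ is admissible.
 \item If $H^1(\GG_1(-1))\neq0$, then $\GG^-\subset\GG_2$ is admissible.
\end{enumerate}
In both cases the quotient of the new pair is isomorphic to $\mathcal T$.
\end{prop}

\begin{proof}
We have $\GG_1/\GG^-\cong\Theta_C\cong\GG^+/\GG_2$, so $\GG_1$ and $\GG_2$ have no cohomology. This proves (1).

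For (2), the map $H^1(\GG_1(-1))\to H^1(\Theta_C(-1))$ is injective because $H^1(\GG^-(-1))=0$, and hence it is nonzero. By Lemma \ref{lemMassey}, $H^0(\GG_1(1))\to H^0(\Theta_C(1))$ is onto. The map $\GG_1\to\Theta_C$ is the restriction of $\GG^+\to\GG^+/\GG_2$, so $H^0(\GG^+(1))\to H^0(\Theta_C(1))$ is onto as well. Therefore $H^1(\GG_2(1))$ embeds in $H^1(\GG^+(1))=0$.
\end{proof}

\section{Sheaves on the graph of a surface parametrization}\label{secGraph}

In this section and the next, $n=2$. For a base point $p$, let $m_p$ be the least order of vanishing at $p$ of an element of $V$. The \emph{leading form} at $p$ of a form of order at least $m_p$ is its term of degree $m_p$ in local coordinates. It is a binary form, possibly zero. Let $\widehat V\supset V$ be the space of all forms in $R_\gamma$ that have order at least $m_p$ at every base point $p$.

\begin{defn}\label{defTypes}
A base point $p$ is \emph{ordinary} if the leading forms of $V$ at $p$ have no common factor. An ordinary base point is
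\begin{enumerate}
 \item \emph{full} if every binary form of degree $m_p$ is the leading form of an element of $\widehat V$;
 \item \emph{of pencil type} if the leading forms of $V$ span a space of dimension two.
\end{enumerate}
\end{defn}

\begin{rem}\label{remTypes}
Write $\II$ for the ideal sheaf of $Z$, and let $p$ be an ordinary base point.
\begin{enumerate}
 \item If $m_p\leq2$, the leading forms of $V$ span a pencil or all binary forms of degree $m_p$. So $p$ is of one of the two types. Simple base points are of both.
 \item If $\II_p$ is a complete intersection, then $p$ is of pencil type, since the space of leading forms is a quotient of $\II_p/\mm_p\II_p$.
 \item Let $\mathcal J=\bigcap\mm_p^{m_p}$ be the ideal sheaf of any scheme of fat points, and assume that $\mathcal J(\gamma)$ is globally generated. Then four general sections of $\mathcal J(\gamma)$ have exactly these base points, and all of them are ordinary and full.
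\end{enumerate}
We are free to choose the toric model $\Xc$, since $\gamma$ is not assumed ample. Hence it is enough that the base points become of these types after toric blow-ups.
\end{rem}

Assume from now on that all base points are ordinary. Let $\sigma:\Yc\to\Xc$ be their blow-up, with exceptional curves $E_p$, and set
\[
 E:=\sum_p E_p,\qquad L:=\sigma^*\gamma-\sum_p m_pE_p .
\]
Then $H^0(\Yc,L)=\widehat V$, and $V$ defines a morphism $\tilde\phi:\Yc\to\PP^3$. We have $L^2=\delta$ and $L\cdot E_p=m_p$. We apply Section \ref{secExchange} with $\LL=\OO_\Yc(L)$.

The class $\gamma$ is nef and big, so its polygon has at least three edges. We can thus split the cycle of torus-invariant curves of $\Xc$ into two connected chains $D$ and $D'$ such that
\begin{equation}\label{eqChains}
 D+D'\sim-K_\Xc,\qquad\gamma\cdot D>0,\qquad\gamma\cdot D'>0 .
\end{equation}
We fix such a splitting. On $\PP^2$ we take for $D$ a line. On $\PP^1\times\PP^1$ we can take $D$ and $D'$ of bidegree $(1,1)$.

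\begin{lem}\label{lemStart}
The pair $\OO_\Yc(-\sigma^*D)\subset\OO_\Yc(-\sigma^*D+E)$ is admissible, with quotient $\bigoplus_p\Theta_{E_p}$.
\end{lem}

\begin{proof}
The quotient is $\OO_E(E)=\bigoplus_p\Theta_{E_p}$. As $D$ is a chain of rational curves, $H^0(\OO_D)=k$ and $H^1(\OO_D)=0$. So $\OO_\Xc(-D)$ has no cohomology, and the same holds for both sheaves of the pair. The same argument applies to $\OO_\Yc(-\sigma^*D')$.

By Bertini's theorem, a general curve $C\in|V|$ on $\Yc$ is smooth and irreducible. Restricting $\OO_\Yc(-\sigma^*D)$ to it gives
\[
 H^1(\Yc,-\sigma^*D-L)\cong H^0(C,-\sigma^*D|_C)=0 ,
\]
because $C\cdot\sigma^*D=\gamma\cdot D>0$. Likewise $H^1(\Yc,-\sigma^*D'-L)=0$. By \eqref{eqChains} we have $-\sigma^*D+E\sim K_\Yc+\sigma^*D'$, so this last group is Serre dual to $H^1(\Yc,-\sigma^*D+E+L)$.
\end{proof}

The morphism $\nu:=(\sigma,\tilde\phi):\Yc\to\Xc\times\PP^3$ has as its image the graph of $\phi$. It is finite, since $\tilde\phi$ contracts no $E_p$. On $\Xc\times\PP^3$ we twist sheaves by the pull-back of $\OO_{\PP^3}(1)$.

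\begin{prop}\label{propSheaf}
Assume that every base point is full or of pencil type. Then there is a sheaf $\GG$ on $\Xc\times\PP^3$ with
\[
 \nu_*\OO_\Yc(-\sigma^*D)\subset\GG\subset\nu_*\OO_\Yc(-\sigma^*D+E)
\]
such that $H^i(\GG)=0$ for all $i$ and $H^1(\GG(-1))=H^1(\GG(1))=0$.
\end{prop}

\begin{proof}
If $p$ is full, then $E_p$ is linearly normal in $\Yc$. Starting from the pair of Lemma \ref{lemStart}, apply Proposition \ref{propExchange} to each of these curves in turn. We reach an admissible pair on $\Yc$ whose quotient is the sum of the $\Theta_{E_p}$ over the remaining base points. These are of pencil type.

Since $\nu$ is finite, the direct image of this pair is admissible on $\Xc\times\PP^3$. For a remaining point $p$, the map $\nu$ takes $E_p$ with degree $m_p$ onto a curve $C_p=\{p\}\times(\text{a line})$, which is linearly normal. The sheaf $\nu_*\Theta_{E_p}$ is a vector bundle of rank $m_p$ on $C_p\cong\PP^1$ without cohomology. Hence it is isomorphic to $\Theta_{C_p}^{\oplus m_p}$. Apply Proposition \ref{propExchange} to each of these summands in turn. At the end the two sheaves of the pair coincide.
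\end{proof}

\section{Implicitization of toric surfaces in $\PP^3$}\label{secMain}

\begin{thm}\label{thmMain}
Let $\Xc$ be a smooth projective toric surface and $\phi:\Xc\dto\PP^3$ a generically finite map, given by four forms of degree $\gamma$ with finitely many base points. Assume that every base point is ordinary, and is full or of pencil type. Then there is a square matrix
\begin{equation}\label{eqShape}
 \Mat:S(-2)^{c}\oplus S(-3)^{q}\longrightarrow S(-1)^{a}\oplus S(-2)^{b}
\end{equation}
of moving planes and moving quadrics, of size at most $\delta$ and without nonzero constant entries, such that
\[
 \det(\Mat)=H^{\deg(\phi)} .
\]
It has $a$ blending functions in $R_{\gamma-D}$ and $b$ blending functions in $R_{2\gamma-D}$, where $D$ is any chain as in \eqref{eqChains}.
\end{thm}

\begin{proof}
Let $\GG$ be as in Proposition \ref{propSheaf}, and set $M:=\bigoplus_jH^0(\GG(j))$. A section of $\GG(j)$ is a section of $\sigma^*(j\gamma-D)-\sum_p(jm_p-1)E_p$, hence a form of degree $j\gamma-D$. So $M$ is a graded submodule of $R^{(-D)}$, and $M_j=0$ for $j\leq0$.

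Choose linear forms $\ell_0,\ell_1,\ell_2\in S$ with no common zero on the surface $V(H)$. Their Koszul complex on $\GG$ is exact, and it breaks into short exact sequences
\[
 0\to\GG(j-3)\to\GG(j-2)^3\to\KK_j\to0,\qquad 0\to\KK_j\to\GG(j-1)^3\to\GG(j)\to0 .
\]
All these sheaves have support of dimension at most two, so they have no $H^3$. We deduce the following in order.
\begin{enumerate}
 \item The map $H^2(\GG(j-1))^3\to H^2(\GG(j))$ is onto. Hence $H^2(\GG(j))=0$ for $j\geq0$.
 \item For $j\geq2$ we have $H^2(\KK_j)=0$ by (1), so $H^1(\GG(j-1))^3\to H^1(\GG(j))$ is onto. As $H^1(\GG(1))=0$, we get $H^1(\GG(j))=0$ for $j\geq1$.
 \item For $j\leq1$ we have $H^0(\KK_j)\subset M_{j-1}^3=0$, so $H^1(\GG(j-3))\to H^1(\GG(j-2))^3$ is injective. As $H^1(\GG(-1))=0$, we get $H^1(\GG(j))=0$ for $j\leq-1$.
\end{enumerate}
Since also $H^1(\GG)=0$, the groups $H^1(\GG(j))$ vanish for every $j$.

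Taking global sections, we find that the Koszul complex of $\ell$ on $M$ has no higher homology, and that
\[
 (M/(\ell)M)_j\subset H^1(\KK_j)\subset H^2(\GG(j-3)) .
\]
By (1) this is zero for $j\geq3$. Thus $M/(\ell)M$ lives in degrees $1$ and $2$, and its dimension is the multiplicity of $M$. The sheaf $\GG$ agrees with $\nu_*\OO_\Yc(-\sigma^*D)$ outside a curve, so this multiplicity is $L^2=\delta$. Lemma \ref{lemCM} now applies with $w=2$.
\end{proof}

When all base points are full, the matrix is found by linear algebra. For a set $B$ of base points, define
\begin{align*}
 W_B&:=\{g\in R_{\gamma-D}:\ \mathrm{ord}_p(g)\geq m_p-1\text{ for }p\in B,\ \ \mathrm{ord}_p(g)\geq m_p\text{ for }p\notin B\},\\
 W'_B&:=\{g\in R_{\gamma-D'}:\ \mathrm{ord}_p(g)\geq m_p\text{ for }p\in B,\ \ \mathrm{ord}_p(g)\geq m_p-1\text{ for }p\notin B\}.
\end{align*}

\begin{cor}\label{corExplicit}
Assume that all base points are ordinary and full. Start with $B=\emptyset$ and visit the base points in any order, adding $p$ to $B$ whenever this lowers $\dim W'_B$ by $m_p$. For the final set $B$, one can take in Theorem \ref{thmMain} the minimal presentation of
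\[
 M=\bigoplus_j\{g\in R_{j\gamma-D}:\ \mathrm{ord}_p(g)\geq jm_p-1\text{ for }p\in B,\ \ \mathrm{ord}_p(g)\geq jm_p\text{ for }p\notin B\}.
\]
Then $a=\dim W_B$, $q=\dim W'_B$ and $a+q=\delta$. Moreover, $b$ is the dimension of the space of moving planes with coefficients in $W'_B$. If there are none, $\Mat$ consists of $a-q$ moving planes and $q$ moving quadrics, and its blending functions are a basis of $W_B$.
\end{cor}

\begin{proof}
Write $G_B:=-\sigma^*D+\sum_{p\in B}E_p$, so that $W_B=H^0(G_B+L)$ and $W'_B=H^0(K_\Yc-G_B+L)$. At each stage of the proof of Proposition \ref{propSheaf}, the smaller sheaf of the pair is $\OO_\Yc(G_B)$ for some $B$. By Serre duality, $H^1(K_\Yc-G_B+L)=0$. Case (1) of Proposition \ref{propExchange} occurs for $p$ exactly when $H^1(K_\Yc-G_B-E_p+L)=0$. This means that $W'_B$ surjects onto the $m_p$-dimensional space $H^0(\OO_{E_p}(m_p-1))$. So the stated procedure computes $\GG=\nu_*\OO_\Yc(G_B)$, which gives the description of $M$ and of $a$.

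We have $R^1\tilde\phi_*\OO_\Yc(G_B)=0$, because $H^1(G_B+jL)=0$ for large $j$. Local duality and Serre duality therefore give
\[
 \Ext^1_S(M,S(-4))\cong\bigoplus_jH^0(\Yc,K_\Yc-G_B+jL).
\]
The transpose of $\Mat$ is a minimal presentation $S(-3)^a\oplus S(-2)^b\to S(-2)^c\oplus S(-1)^q$ of this module. Hence its part of degree one, $W'_B$, has dimension $q$, and $b$ counts the linear relations on $W'_B$. Finally, $a+b=c+q$ and $\delta=\deg\det(\Mat)=2c+3q-a-2b$. These give $a+q=\delta$.
\end{proof}

For simple base points, $B$ is a maximal subset of $Z$ that imposes independent conditions on $R_{\gamma-D'}$. So $W'_B$ consists of the forms that vanish on all of $Z$. On the projective plane this has the following consequence.

\begin{cor}\label{corPlane}
Let $\phi:\PP^2\dto\PP^3$ be generically finite and given by forms of degree $d$ with a finite reduced base scheme $Z$. Then $H^{\deg(\phi)}$ is the determinant of a matrix of moving planes and moving quadrics. If no curve of degree $d-2$ contains $Z$, it is the determinant of a $\delta\times\delta$ matrix of moving planes with blending functions of degree $d-1$.
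\end{cor}

When $Z$ imposes independent conditions in degree $d-2$, we have $B=Z$. The blending functions in $W_B$ are then all the forms of degree $d-1$, as in \cite{BCD}.

\section{Toric hypersurfaces of any dimension}\label{secAnyDim}

For simple base points there is a direct argument that works in every dimension. Without base points, the statement is a standard consequence of the Cohen--Macaulay property of toric rings.

\begin{thm}\label{thmAnyDim}
Let $\Xc$ be a smooth projective toric variety of dimension $n\geq2$ and $\gamma$ an ample class. Let $\phi:\Xc\dto\PP^{n+1}$ be a generically finite map given by forms of degree $\gamma$, with a finite reduced base scheme $Z$. Then $H^{\deg(\phi)}$ is the determinant of a graded square matrix that follows $\phi$, of size at most $\delta$ and width at most $n$.
\end{thm}

\begin{proof}
Let $D$ be a torus-invariant prime divisor and set $N:=R^{(-D)}$. Apply the toric vanishing theorems \cite[Thms.~9.2.3 and 9.2.7]{CLS} to $\Xc$ and to $D$. Since $H^0(\Xc,j\gamma)\to H^0(D,j\gamma)$ is onto, they give
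\[
 H^i(\Xc,j\gamma-D)=0\ \text{ for }0<i<n\text{ and all }j,\qquad H^n(\Xc,j\gamma-D)=0\ \text{ for }j\geq0 .
\]
Also $N_j=0$ for $j\leq0$.

Let $\ell_0,\dots,\ell_n\in S$ be general linear forms, which we also view as elements of $V$, and write $\ell'=(\ell_1,\dots,\ell_n)$. The forms $\ell'$ generate the maximal ideal at each point of $Z$. Outside $Z$ they cut out the preimage of a general line, which is a reduced set $Z'$ of $\delta$ points. So they define a reduced complete intersection $\Sigma=Z\sqcup Z'$. By the vanishing above, their Koszul complex on $N$ has no higher homology, and
\[
 W_j:=(N/(\ell')N)_j\subset H^0(\OO_\Sigma(j\gamma-D)),\quad\text{with equality for }j\geq n .
\]
Near $\Sigma$, trivialize $\OO(-D)$, and trivialize $\OO(\gamma)$ by a form $h\in R_\gamma$ that has no zero on $\Sigma$. We obtain a flag $0=W_0\subset W_1\subset\dots\subset W_n=k^\Sigma$, where the inclusions are multiplication by $h$.

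Choose subsets $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_n=Z$, with $Z_j$ maximal among the subsets of $Z$ that impose independent conditions on $W_j$. They can be taken nested because the $W_j$ increase. Put $Z_j=Z$ for $j>n$. For $p\in Z$, let $j_p$ be the least $j$ with $p\in Z_j$. Define
\[
 Q:=\bigoplus_{p\in Z}Q_p,\qquad Q_p:=\bigoplus_{j\geq j_p}\OO_{\Xc,p}/\mm_p^{\,j-j_p+1}.
\]
As the $f_i$ vanish on $Z$, this is a graded $S$-module, and taking jets defines a homomorphism $N\to Q$. Let $M$ be its kernel.

The functions $\ell_1/h,\dots,\ell_n/h$ are local coordinates at $p$. Hence $Q_p\cong k[h,\ell_1,\dots,\ell_n](-j_p)$ is free over $k[\ell']$, and $(Q/(\ell')Q)_j=k^{Z_j}$. The induced maps $W_j\to k^{Z_j}$ are onto by construction, so $N\to Q$ is onto by Nakayama's lemma. The long exact sequence of Koszul homology shows that $\ell'$ has no higher homology on $M$, and that
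\[
 (M/(\ell')M)_j=\{w\in W_j:\ w|_{Z_j}=0\}=\{w\in W_j:\ w|_Z=0\}\subset k^{Z'} .
\]
The second equality holds by the maximality of $Z_j$.

These spaces are zero for $j\leq0$ and equal to $k^{Z'}$ for $j\geq n$. The form $\ell_0$ has no zero on $Z'$, so it acts injectively on $M/(\ell')M$. Its cokernel has dimension $\delta$ and lives in degrees $1,\dots,n$. Lemma \ref{lemCM} applies with $w=n$.
\end{proof}

\section{Surfaces for which the method fails}\label{secCounter}

For $d\geq3$, consider the proper parametrization $\PP^2\dto\PP^3$ given by
\begin{equation}\label{eqCounter}
 (f_0:f_1:f_2:f_3)=(u^d:\ su^{d-1}:\ tu^{d-1}:\ t^d-us^{d-1}).
\end{equation}
Its only base point is $(s:t:u)=(1:0:0)$. In the chart $s=1$ the base ideal is $(u-t^d,\ t^{d(d-1)})$, a curvilinear complete intersection. The implicit equation is
\[
 H_d=T_0F-T_2^d,\qquad\text{where }F:=T_3T_0^{d-2}+T_1^{d-1} .
\]
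For $d=3$ this is the cubic surface with an $E_6$ singularity, which is known to have no linear determinantal equation (cf.\ \cite{BL}). In higher degree the obstruction is much stronger.

\begin{thm}\label{thmCounter}
Let $\Mat$ be a graded square matrix of width $w$ with $\det(\Mat)=H_d\cdot G$, where $H_d$ does not divide $G$. Then
\[
 w+\deg(G)\geq d-1 .
\]
In particular, for $d\geq4$ the polynomial $H_d$ is not the determinant of a matrix of moving planes and moving quadrics, and any extraneous factor of such a matrix has degree at least $d-3$.
\end{thm}

\begin{proof}
The partial derivatives of $H_d$ vanish together only where $T_0=T_1=T_2=0$. So $A:=S/(H_d)$ is a normal graded domain of dimension three.

We first classify the graded reflexive $A$-modules of rank one. The ring $A[T_0^{-1}]=k[T_0^{\pm1},T_1,T_2]$ is factorial. The only minimal prime of $T_0A$ is $\pp=(T_0,T_2)$. Since $F\notin\pp$, the divisor of $T_0$ is $d\cdot\pp$. Every other homogeneous prime of height one becomes principal in $A[T_0^{-1}]$, with a homogeneous generator. Therefore every graded reflexive module of rank one is, up to a shift, a symbolic power $J=\pp^{(j)}$ with $0\leq j<d$.

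Such an ideal $J$ contains $T_0$, so its initial degree is at most $1$. Let $\mm$ be the irrelevant ideal of $S$. As $\dim(A/J)\leq2$, the module $H^3_\mm(J)$ surjects onto $H^3_\mm(A)$, which is nonzero in degree $d-4$. Thus, for every graded reflexive $A$-module $J$ of rank one,
\begin{equation}\label{eqSpread}
 \max\{i:\ H^3_\mm(J)_i\neq0\}-\min\{i:\ J_i\neq0\}\geq d-5 .
\end{equation}

Now write $\Mat:\bigoplus S(-\beta_j)\to\bigoplus S(-\alpha_i)$, and let $N$ be its cokernel, a Cohen--Macaulay module of dimension three. Set $J:=\Hom_S(A,N)\subset N$. This $A$-module satisfies Serre's condition $(S_2)$, and its only associated prime in $S$ is $(H_d)$. It has rank one, because $H_d$ divides $\det(\Mat)$ exactly once. So $J$ is reflexive and \eqref{eqSpread} applies to it.

The initial degree of $J$ is at least $\min\alpha_i$. Since $H_dG$ kills $N$, multiplication by $G$ defines a map $N(-\deg G)\to J$. Its cokernel is killed by $G$ and by $H_d$, so it has dimension at most two. Hence $H^3_\mm(N)(-\deg G)\to H^3_\mm(J)$ is onto. Finally, $H^3_\mm(N)$ embeds in $\bigoplus H^4_\mm(S(-\beta_j))$, which vanishes in degrees above $\max\beta_j-4$. Substituting in \eqref{eqSpread} gives
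\[
 d-5\leq\max\beta_j-4+\deg(G)-\min\alpha_i=w+\deg(G)-4 .\qedhere
\]
\end{proof}

\begin{rem}
The theorem involves only $H_d$. It therefore applies to every proper parametrization of this surface, including those by tensor products. The bound is attained, with $G=1$, by
\[
 H_d=\det\begin{pmatrix}T_0&T_2\\ T_2^{d-1}&F\end{pmatrix}.
\]
Degree four is the smallest in which the method can fail. Indeed, every cubic surface contains a line, so its equation is a $2\times2$ determinant with one linear and one quadratic column.
\end{rem}

\section{Examples}\label{secExamples}

\begin{exmp}[A base point that is not a complete intersection]
Take
\[
 (f_0:f_1:f_2:f_3)=(s^2u:\ t^2u:\ s^2t:\ st^2+stu).
\]
There are two simple base points, $(1:0:0)$ and $(0:1:0)$. There is also a double one, $p=(0:0:1)$, where the base ideal is $\mm_p^2$. Hence $\delta=9-4-2=3$. The ideal $\mm_p^2$ has multiplicity $4$ and colength $3$, so the approximation complex produces an extraneous linear factor \cite{BCJ,Bot}.

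We follow Corollary \ref{corExplicit}, visiting $p$ first. The space $W'_\emptyset=\langle s,t\rangle$ drops to zero when $p$ is added. So $B=\{p\}$ and $q=b=0$. The blending functions are the conics through the three points, $W_B=\langle su,tu,st\rangle$. With the rows in this order, the moving planes give
\[
 \Mat=\begin{pmatrix}T_2&T_3&T_1\\ 0&-T_0-T_2&-T_3\\ -T_0&0&T_1\end{pmatrix},\qquad
 \det(\Mat)=T_0T_3^2-T_1(T_0+T_2)^2 .
\]
This is exactly the implicit equation.
\end{exmp}

\begin{exmp}[Monoid surfaces]
Let $F_{d-1}$ and $F_d$ be coprime ternary forms of degrees $d-1$ and $d$, and take
\[
 (f_0:f_1:f_2:f_3)=(uF_{d-1}:\ sF_{d-1}:\ tF_{d-1}:\ F_d).
\]
This is a proper parametrization of a surface of degree $d$. Its base scheme is the complete intersection of $F_{d-1}$ and $F_d$, of length $d(d-1)$. For $d\geq3$ this length exceeds the dimension of the space of forms of degree $d-2$, so the independence hypothesis of \cite{BCD} fails.

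No curve of degree $d-2$ contains the base scheme. Thus, whenever the two curves meet transversally, Corollary \ref{corPlane} expresses the implicit equation as a $d\times d$ determinant of moving planes. The parametrization \eqref{eqCounter} belongs to the same family, with $F_{d-1}=u^{d-1}$ and $F_d=t^d-us^{d-1}$. There all the base points have collided, and by Theorem \ref{thmCounter} no matrix of width less than $d-1$ has the implicit equation as its determinant.
\end{exmp}

\end{document}
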